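\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Open Question}
\numberwithin{equation}{section}

\newcommand{\B}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}

\title{On Extractors for Bit-Fixing Sources with Small Space\\ or Iterated-Logarithmic Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider extracting randomness from $n$ bits of which $k$ are uniform and the rest are fixed. Reshef and Vadhan proved that ``forgetless'' streaming algorithms with space $\log(n/k)/k$ can extract only $O(\log k)$ bits, and asked for a bound without forgetlessness. We prove that \emph{every} streaming algorithm with space at most $\sqrt{\log n}/(4k^{3/4})$ extracts at most $\frac12\log k+4$ bits. A matching algorithm shows that the square root is the correct dependence on $\log n$.

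We then show that without a space bound, $\Omega(k)$ bits can be extracted as soon as $k$ exceeds any fixed iterated logarithm of $n$, and that $k/(\log^* n)^{O(1)}$ bits can always be extracted. Previously, more than $O(\log k)$ bits were known to be extractable only for $k$ at least about $\log\log n$. Below that point our extractors run in polynomial time.
\end{abstract}

\noindent{\bf Keywords:} randomness extractor, bit-fixing source, streaming algorithm, exposure-resilient function, Ramsey theory

\section{Introduction}

A deterministic extractor is a single function that turns every source from some class into nearly uniform bits. One of the oldest such classes~\cite{CGHFRS} is that of \emph{oblivious bit-fixing sources (OBFSs)}, in which $k$ of the $n$ bits are random and the others are constants. The extractor knows neither the random positions nor the constants. For $k$ polylogarithmic in $n$, explicit constructions recover nearly all of the entropy~\cite{GRS,Rao}, and Doron and Fridman~\cite{DF} have reached $k=\tilde O(\log n)$.

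Less is understood about smaller $k$. Kamp and Zuckerman~\cite{KZ} showed that about $\frac12\log k$ bits can be extracted however large $n$ is, and Reshef and Vadhan~\cite{RV} showed that the Hamming weight modulo a power of two achieves this. The main theorem of~\cite{RV} says that, for constant error, a \emph{forgetless} streaming algorithm with space $s\le\log(n/k)/k$ cannot extract more than $\log k+O(1)$ bits. That paper asked whether forgetlessness can be removed, and whether the limitation persists with no space bound at all.

We know of no progress on the first question. On the second, Cohen and Shinkar~\cite{CS} gave a quasipolynomial-time extractor with output length $k-O(1)$ for $k\ge(1+o(1))\log\log n$. They also showed by Ramsey's theorem that $\frac12\log k+O(1)$ bits is optimal when $n$ is enormous compared to $k$; it suffices that $k\le(1-o(1))\log^* n$ (see~\cite{PR,PRS}). Pudl\'ak and R\"odl~\cite{PR} extracted $\Omega(k)$ bits for $k\ge\log^{(r)}n$ from \emph{zero-fixing} sources, whose constants are all $0$, with a rate that decays exponentially in $r$. They left the case of general OBFSs below $\log\log n$ open.

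Our first results settle the dependence on $n$ in the streaming question.
\begin{itemize}
\item Every streaming algorithm with space $s\le\sqrt{\log n}/(4k^{3/4})$ extracts at most $\frac12\log k+4$ bits, which is optimal up to the additive constant. For forgetless algorithms the same holds for $s\le\log(n/k)/(3\sqrt k)$ (Theorem~\ref{thm:lower}).
\item For $m\ge\log\log n$ and $k\ge m^{O(1)}$, space $O(m\sqrt{\log n})$ suffices to extract $m$ bits (Theorem~\ref{thm:stream}). Thus the square root is necessary, and the theorem of~\cite{RV} becomes false if forgetlessness is simply deleted from it.
\end{itemize}

The method behind this algorithm also applies to the second question.
\begin{itemize}
\item If $k\ge\log^{(r)}n$ with $r\ge 2$, then $m=\lfloor k/r^{O(1)}\rfloor$ bits can be extracted from all OBFSs with error $2^{-m}$ (Theorem~\ref{thm:tower}). So the entropy at which superlogarithmic output first becomes possible is $(\log^* n)^{\Theta(1)}$. The polynomial dependence on $r$ is new even for zero-fixing sources.
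\item For $k\le\log\log n$ these extractors run in polynomial time. They are also exposure-resilient functions, and so give positive answers to Open Questions~2 and~3 of~\cite{RV}.
\end{itemize}

Our lower bound extends the pigeonhole argument of~\cite{RV} with a descent to subintervals, of the kind used in Ramsey theory for monoids~\cite{Jecker}. Our constructions start from two known ideas. One is the stepping-up method of Erd\H{o}s and Hajnal (see~\cite{GRSp}), which was brought to extractors in~\cite{PR}. The other is to sum a Ramsey coloring over all subsets of the input's support, so that the fixed bits affect only terms of lower degree. Pudl\'ak, R\"odl and Sales~\cite{PRS} used this to obtain functions that are not symmetric on any subcube. Most of our work goes into turning such a failure of symmetry into min-entropy.

\section{Preliminaries}

Logarithms are to base $2$, and $\log^{(r)}$ is the $r$-fold iterate of $x\mapsto\max\{1,\log x\}$. We write $\log^* n$ for the least $r$ with $\log^{(r)}n=1$.

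\begin{definition}[Resilient Function]
An \emph{$(n,k)$-OBFS} is the uniform distribution on a subcube of $\B^n$ with $k$ free positions. A function $f\colon\B^n\to\B^m$ is a \emph{$(k,\ep)$-RF} if $|\Pr[f(X)\in T]-|T|/2^m|\le\ep$ for every $(n,k)$-OBFS $X$ and every $T\subseteq\B^m$.
\end{definition}

This property survives increasing $k$, discarding output bits and negating input bits.

\begin{definition}[Streaming Algorithm~\cite{RV}]
A \emph{streaming algorithm} with \emph{space} $s\ge1$ has a set $\Omega$ of $2^s$ states, an initial state, maps $\sigma_i^0,\sigma_i^1\colon\Omega\to\Omega$ for $i\in[n]$, and an output function on $\Omega$. On input $x$ it applies $\sigma_1^{x_1},\dots,\sigma_n^{x_n}$ in turn and then the output function. It is \emph{forgetless} if each pair $\sigma_i^0,\sigma_i^1$ includes a permutation.
\end{definition}

The rest of this section is needed only for the constructions. Let $\F=\F_5$. For a set $U$ of positions, put $x^U=\prod_{v\in U}x_v$, let $e_j(U)$ be the sum of $x^S$ over the $j$-subsets $S$ of $U$, and let
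\[
\Lambda[U]=\F[x_v:v\in U]/(x_v^2:v\in U).
\]
In this ring
\begin{equation}\label{eq:prod}
e_i(U)\,e_j(U)=\tbinom{i+j}{i}\,e_{i+j}(U).
\end{equation}
By Kummer's theorem, the coefficient is nonzero exactly when adding $i$ and $j$ in base $5$ involves no carry.

\begin{lemma}\label{lem:wilson}
If $|U|=N\ge j^2\ge1$, then multiplication by $e_j(U)$ is injective on some subspace of $\Lambda[U]$ that lies in a single degree and has dimension $\Omega(2^N/N^2)$.
\end{lemma}
\begin{proof}
Let $a=\lfloor(N-j)/2\rfloor$. On degree $a$, multiplication by $e_j(U)$ is the inclusion matrix of $a$-sets in $(a+j)$-sets. Wilson's theorem~\cite{Wilson} states that, when $2a+j\le N$, its rank modulo a prime $p$ is the sum of $\binom Ni-\binom N{i-1}$ over those $i\le a$ with $p\nmid\binom{a+j-i}{a-i}$. The term $i=a$ is at least $\binom Na/(N+1)$, and $\binom Na=\Omega(2^N/\sqrt N)$ since $a\ge N/2-\sqrt N$.
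\end{proof}

The next lemma is the usual comparison of an ideal with its leading terms.

\begin{lemma}\label{lem:weight}
Let $M$ be a vector space with a finite basis whose elements carry real weights, and let $\mathcal P$ be a set of operators on $M$. Suppose each $P\in\mathcal P$ is the sum of an operator $P^0$ that changes weights by exactly $d_P$ and an operator that changes them by less than $d_P$. Then $\dim(M/\sum_P PM)\le\dim(M/\sum_P P^0M)$.
\end{lemma}
\begin{proof}
Choose basis vectors that form a basis of $M/\sum P^0M$. Every vector of weight $\omega$ is a combination of these plus $\sum P^0u_P$, where $u_P$ has weight $\omega-d_P$. Replacing $P^0$ by $P$ changes the sum only by vectors of smaller weight. By induction on $\omega$, the chosen vectors span $M/\sum PM$.
\end{proof}

By a \emph{module} we mean a finite-dimensional $\F$-space on which some variables act as commuting nilpotent operators. It is \emph{trivial} if they all act as zero. To \emph{refine} a module is to replace a direct summand $N$ by $N_0\oplus N/N_0$, for a submodule $N_0$, any number of times. We will use three facts.
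\begin{itemize}
\item Refining preserves $\dim M$ and cannot decrease $\dim(M/IM)$ for any ideal $I$, since $N_0/IN_0\to N/IN\to (N/N_0)/I(N/N_0)$ is exact.
\item If $N$ is a subquotient of $M$, then $M$ refines to the direct sum of $N$ and a trivial module, since all composition factors are trivial.
\item Refining one factor of a tensor product refines the product.
\end{itemize}

\section{A lower bound without forgetlessness}

In this section we show that a small-space algorithm computes little more than the Hamming weight on some source. We first find a part of the input on which the algorithm forgets almost nothing, and then choose the source inside that part.

\subsection{Finding gates}

\begin{definition}[Gates]
A streaming algorithm with space $s$ \emph{has $N$ gates of depth $k$} if, possibly after negating some input bits, the following holds. There are $N$ input positions (the gates), a set $R$ with $|R|\le2^s$, partial maps $g_1,\dots,g_N$ from $R$ to $R$, points $q_1,\dots,q_N\in R$ and a function $\psi$ on $R$ such that:
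\begin{enumerate}
\item the iterate $g_i^k(q_i)$ is defined for every $i$;
\item for each $i$, the other input bits can be fixed so that the output on gate values $b_1,\dots,b_N$ is $\psi(g_N^{b_N}\circ\dots\circ g_1^{b_1}(q_i))$ whenever this is defined.
\end{enumerate}
\end{definition}

A forgetless algorithm has $n$ gates of every depth; this is the normalization in~\cite{RV}. Indeed, negate bits so that every $\sigma_i^0$ is a permutation, and put $\iota_i=\sigma_i^0\circ\dots\circ\sigma_1^0$. Then take $g_i=\iota_i^{-1}\circ\sigma_i^1\circ\iota_{i-1}$ and let every $q_i$ be the initial state. For general algorithms we have the following substitute.

\begin{lemma}\label{lem:gates}
If $n\ge(N+1)^{\lceil2ks\rceil}$, then every streaming algorithm with space $s$ has $N$ gates of depth $k$.
\end{lemma}
\begin{proof}
For an interval $I\subseteq[n]$ and $u\in\B^I$, let $Q(u)$ be the set of states that can occur just after $I$ on inputs that equal $u$ on $I$. Let $\rho(I)=\min_u|Q(u)|$. Then $1\le\rho(I)\le2^s$, and $\rho(I')\ge\rho(I)$ whenever $I'\subseteq I$.

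\medskip\noindent\textit{Choosing an interval:} An interval of length $(N+1)^h-1$ consists of $N+1$ \emph{segments} of length $(N+1)^{h-1}-1$, separated by $N$ single positions. Begin with $h=\lceil2ks\rceil$. As long as the current interval $I$ has a segment $I'$ with $\rho(I')\ge(1+\frac1{2k})\rho(I)$, move to that segment. Since $(1+\frac1{2k})^{2ks}>2^s$, we stop while $h\ge1$.

Write $\rho=\rho(I)$ for the final interval. Its $N$ separating positions will be the gates. Fix its segments to strings $u_0,\dots,u_N$ such that each $Q_i=Q(u_i)$ has size less than $(1+\frac1{2k})\rho$, and fix all bits after $I$ to $0$.

\medskip\noindent\textit{Defining the maps:} Reading $b$ and then $u_i$ gives a map $\phi_i^b\colon Q_{i-1}\to Q_i$. The image of any composition of consecutive such maps is $Q(u)$ for a string $u$ on a subinterval of $I$, so it has at least $\rho$ elements. Hence there is $R\subseteq Q_0$ of size $\rho$ on which $\phi_N^0\circ\dots\circ\phi_1^0$ is injective. Let $\iota_i\colon R\to Q_i$ be the injection $\phi_i^0\circ\dots\circ\phi_1^0$.

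Choose $\rho$ points of $Q_{i-1}$ with distinct images under $\phi_i^1$. Fewer than $\rho/2k$ of them lie outside $\iota_{i-1}(R)$, and fewer than $\rho/2k$ have their image outside $\iota_i(R)$. So $\iota_i^{-1}\circ\phi_i^1\circ\iota_{i-1}$ restricts to a partial injection $g_i$ that is undefined at fewer than $\rho/k$ points of $R$. By injectivity, $g_i^k$ is undefined at fewer than $\rho$ points, and we let $q_i$ be a point where it is defined.

Since $q_i\in Q(u_0)$, the bits before $I$ can be fixed so that the state after $u_0$ is $q_i$. Finally, let $\psi(q)$ be the output that results from leaving $I$ in state $\iota_N(q)$.
\end{proof}

\subsection{The lower bound}

In~\cite{RV}, the chosen positions all agree along a path of $k$ states. We ask only that consecutive ones agree on the part of the path that is likely to be in use. Given an OBFS, let $Y_j$ denote the sum of its first $j$ free bits.

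\begin{lemma}\label{lem:window}
Let $I_1,\dots,I_{k-1}\subseteq\{0,\dots,k\}$ have size at most $w$. If an algorithm has $N\ge k2^{sw}$ gates of depth $k$, then there are an $(n,k)$-OBFS and a function $\varphi$ such that the output is $\varphi(Y_k)$ whenever $Y_j\in I_j$ for all $j<k$.
\end{lemma}
\begin{proof}
Put $\chi_j(i)=(g_i^y(q_i))_{y\in I_j}$, which takes at most $2^{sw}$ values. Let $A_1=[N]$, and obtain $A_{j+1}$ from $A_j$ by deleting its first element with each value of $\chi_j$. Then $A_k$ is nonempty. Working backwards from an element of $A_k$, we find $i_1<\dots<i_k$ with $i_j\in A_j$ and $\chi_j(i_j)=\chi_j(i_{j+1})$.

Leave these gates free, set the other gates to $0$, and start from $q_{i_1}$. We claim that the point reached after $j$ free bits is $g_{i_j}^{Y_j}(q_{i_j})$. This is clear for $j=1$. If it holds for $j$ and $Y_j\in I_j$, then this point is also $g_{i_{j+1}}^{Y_j}(q_{i_{j+1}})$, so it holds for $j+1$. Thus we can take $\varphi(y)=\psi(g_{i_k}^y(q_{i_k}))$.
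\end{proof}

\begin{theorem}\label{thm:lower}
Let $f\colon\B^n\to\B^m$ be a $(k,1/2)$-RF computed by a streaming algorithm with space $s$. Suppose that $s\le\sqrt{\log n}/(4k^{3/4})$, or that the algorithm is forgetless and $s\le\log(n/k)/(3\sqrt k)$. Then $m\le\frac12\log k+4$.
\end{theorem}
\begin{proof}
Let $w=\lceil2\sqrt k\rceil\le3\sqrt k$ and $N=k2^{sw}$. The algorithm has at least $N$ gates of depth $k$. In the forgetless case this is because $n\ge N$. In the general case it follows from Lemma~\ref{lem:gates}, because
\[
\lceil2ks\rceil\log(N+1)\le3ks\cdot5s\sqrt k\le\log n.
\]
Apply Lemma~\ref{lem:window} with $I_j=\{0\le y\le k:|y-j/2|<\sqrt k\}$. By Kolmogorov's maximal inequality, with probability at least $3/4$ we have $Y_j\in I_j$ for all $j\le k$. The output then lies in $\varphi(I_k)$, which has at most $w$ elements. Hence $3/4-w/2^m\le1/2$, and so $2^m\le12\sqrt k$.
\end{proof}

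Taking $I_j=\{0,\dots,j\}$ and $w=k$ instead gives a version for all errors. If $s\le\sqrt{\log n}/(3k)$, then $f$ depends only on the Hamming weight on some $(n,k)$-OBFS, so error $\ep<1$ forces $m\le\log((k+1)/(1-\ep))$.

\section{Constructions}

Both of our extractors come from one recipe. We find colorings that are asymmetric somewhere in every small set of positions, and turn them into a polynomial map that has high min-entropy on every OBFS. As in~\cite{CS}, a probabilistic argument then extracts from the condensed source.

\subsection{Colorings and markers}

Fix $d\in\{2,3\}$ and $\alpha\in\{0,5,25,125,\dots\}$, and put $D=2\alpha+d$ and $\mu=2(2\alpha+4)^2$. A \emph{coloring} is a map $c\colon\binom{[n]}D\to\F$. The \emph{middle} of a $D$-set is what remains after deleting its $\alpha$ smallest and $\alpha$ largest elements.

\begin{definition}[Marker]
A \emph{marker} for $c$ is a union $U$ of sets $U^-<U^0<U^+$, where $|U^-|=|U^+|=\mu$ and $U^0$ consists of $d$ disjoint pairs, with two properties.
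\begin{enumerate}
\item For $D$-sets $S\subseteq U$, the color $c(S)$ is a function $T$ of the middle of $S$.
\item The sum $\sigma=\sum\pm T(S_0)$ is nonzero. Here $S_0$ ranges over the $2^d$ sets with one element from each pair, and each use of the larger element of a pair contributes a factor $-1$.
\end{enumerate}
For $K\le n$, a list $\cC$ of colorings is \emph{$K$-rich} if every set of $K$ positions contains markers for at least a $1/K$ fraction of the list.
\end{definition}

Richness implies $K\ge2\mu+2d\ge D^2$, and it is preserved when $K$ increases. Our first list will be used for streaming. Let $a=\lceil\sqrt{\log n}\,\rceil$, and identify the positions, in order, with $a$-digit numbers in base $2^a$. For $u<v$, let $\theta(u,v)$ be the most significant place in which they differ. Let $\gamma(u,v)$ consist of this place together with the digit of $v$ in it.

\begin{lemma}\label{lem:rich1}
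For $d=2$, $\alpha=0$ and $n\ge68$, there is a $68$-rich list of $O(\sqrt{\log n})$ colorings of the form $\chi\circ\gamma$.
\end{lemma}
\begin{proof}
If $u<v<v'$ and $\theta(u,v)=\theta(v,v')$, then $v'$ has a larger digit than $v$ in that place. So $\gamma(u,v)\ne\gamma(v,v')$ always. Given $68=2\mu+4$ positions, let $v_1<\dots<v_4$ be the central ones, paired as $\{v_1,v_3\}$ and $\{v_2,v_4\}$. The first marker property is vacuous. Writing $\gamma_{ij}=\gamma(v_i,v_j)$, we have
\[
\sigma=\chi(\gamma_{12})-\chi(\gamma_{14})-\chi(\gamma_{23})+\chi(\gamma_{34}).
\]
The coefficient of $\chi(\gamma_{23})$ is $-1$ or $-2$, so $\sigma\ne0$ with probability $4/5$ for a random $\F$-valued $\chi$. At most $(a2^a)^4$ such linear forms occur. By a Chernoff bound, some list of $O(a)$ functions $\chi$ makes each of them nonzero at least half the time.
\end{proof}

The second list is much shorter, at the price of a larger $D$.

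\begin{lemma}\label{lem:rich2}
Let $h\ge2$ and $d=3$, let $\alpha$ be the least power of $5$ with $\alpha\ge h$, and let $K=(h+1)(2\mu+6)=O(h^3)$. If $K\le n$, there is a $K$-rich list of at most $(h+1)5^{(\log^{(h)}n+4)^3}$ colorings.
\end{lemma}
\begin{proof}
For nonnegative integers $a,b$, let $\delta(a,b)$ be the bit length of their bitwise XOR. If $b$ lies strictly between $a$ and $c$, then
\begin{equation}\label{eq:delta}
\delta(a,b)\ne\delta(b,c)\quad\text{and}\quad\delta(a,c)=\max\{\delta(a,b),\delta(b,c)\}.
\end{equation}
Given a sequence $(a_i)$, let $\partial$ drop its first and last entries and replace every other entry $a_i$ by $\min\{\delta(a_{i-1},a_i),\delta(a_i,a_{i+1})\}$. If a set $S$ is listed in increasing order, then $\partial^jS$ assigns a label to each element of $S$ other than the first $j$ and the last $j$. By induction, these labels are at most $\log^{(j)}n+3$.

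\medskip\noindent\textit{The colorings:} For $0\le j<h$, let $c_j(S)=1$ if the three central entries $a,b,c$ of $\partial^jS$ satisfy $\delta(a,b)<\delta(b,c)$, and let $c_j(S)=0$ otherwise. For each $\tau\colon\{0,\dots,\lfloor\log^{(h)}n\rfloor+3\}^3\to\F$, let $c_\tau(S)$ be the value of $\tau$ on the three central entries of $\partial^hS$. The list contains every $c_\tau$ once, and every $c_j$ as many times as there are functions $\tau$.

\medskip\noindent\textit{Regular sets:} Call a set $W$ \emph{$j$-regular} if there is a strictly monotone function $\lambda$ on $W$ such that, for every $S\subseteq W$, the labels $\partial^jS$ agree with $\lambda$. Its \emph{gaps} are the numbers $\delta(\lambda(v),\lambda(v'))$ for consecutive $v,v'\in W$. Every set is $0$-regular.

If the gaps of a $j$-regular set are strictly monotone, then deleting its two end elements leaves a $(j+1)$-regular set. Indeed, for increasing gaps, \eqref{eq:delta} shows that $\partial^{j+1}S$ labels each element by the gap to its left, whatever $S$ is. For decreasing gaps it uses the gap to the right.

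Now let $W_0$ be any set of $K$ positions. Given a $j$-regular $W_j$ with $j<h$, remove $\mu+2$ elements from each end. If the remaining gaps are strictly monotone, remove one more element from each end to get $W_{j+1}$. If we reach $W_h$, it has $2\mu+6$ elements, and we pair the central six arbitrarily. The eight transversals have distinct triples of labels, so $W_h$ is a marker for $4/5$ of the colorings $c_\tau$.

\medskip\noindent\textit{When monotonicity fails:} Otherwise the process stops at some $W_j$, with three consecutive gaps whose middle one is a strict local maximum or minimum. At a local minimum the two outer gaps differ, by~\eqref{eq:delta}. We can therefore find consecutive $v_1<\dots<v_6$ in $W_j$, with $\mu$ further elements on each side, whose gaps $g_1,\dots,g_5$ satisfy
\[
g_2<g_1<g_3,\qquad\text{or}\qquad g_2<g_3>g_4,\qquad\text{or}\qquad g_4<g_5<g_3.
\]
Use the pairs $\{v_1,v_5\},\{v_2,v_6\},\{v_3,v_4\}$. By regularity, $c_j$ has the first marker property. Writing $T_{abc}=T(\{v_a,v_b,v_c\})$,
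\[
-\sigma=(T_{124}-T_{123})+(T_{235}-T_{245})+(T_{456}-T_{356})+(T_{136}-T_{146}).
\]
By~\eqref{eq:delta}, each bracket is $0$ or $1$. In the three cases above, the first, second and third bracket respectively equals $1$. Hence $\sigma\ne0$ in $\F_5$, and we have a marker for $c_j$.

Either way, $W_0$ contains markers for at least a $4/(5h+5)\ge 1/K$ fraction of the list.
\end{proof}

\subsection{The condenser}

Let $\cC$ be $K$-rich and let $\ell\ge1$ be an integer. Let $Q$ be the least power of $5$ exceeding $K$, let $J=2KQ$, and let $q$ be the least power of $5$ with $q\ge2J$. Call the $2K$ multiples of $Q$ in $[J,2J)$ \emph{tags}, and divide them into $K$ two-letter \emph{alphabets}. For $c\in\cC$, a position $v$ and a tag $j$, define
\[
z_{v,j}=e_j([v-1])\sum_{S:\ \max S=v}c(S)\,x^S.
\]
For a word $w=j_1\cdots j_p$ over one of the alphabets, with $1\le p\le\ell$, define
\[
F_{c,w}=\sum_{v_1<\dots<v_p}z_{v_1,j_1}\cdots z_{v_p,j_p}.
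\]
Our condenser $\Phi\colon\B^n\to\F^L$ lists all the $F_{c,w}$, so $L\le|\cC|K2^{\ell+1}$.

\begin{proposition}\label{prop:cond}
There is an absolute integer $C_0$ such that, for every $(n,k)$-OBFS $X$ with $k\ge\ell K^{C_0}$, each value of $\Phi(X)$ has probability at most $2^{-K\ell/25}$.
\end{proposition}

The difficulty is that $z_{v,j}$ involves all earlier positions, so different markers interact. The factor $e_j([v-1])$ will let us choose weights under which these interactions become lower-order terms.

\begin{proof}
Let $V$ be the set of free positions of $X$.

\medskip\noindent\textit{Removing the fixed bits:} The number of points of $\B^V$ with $\Phi=y$ is the dimension of the ring of functions $\B^V\to\F$ modulo all the $F_{c,w}-y_{c,w}$. Apply Lemma~\ref{lem:weight} to this ring, weighting multilinear monomials by degree. Each $F_{c,w}$ is a homogeneous polynomial in $x_1,\dots,x_n$, so terms that use a fixed bit or a square are of lower order. The number of points is therefore at most
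\[
\dim\big(\Lambda[V]/I\Lambda[V]\big),\qquad\text{where $I$ is generated by the $F_{c,w}$}
\]
and variables outside $V$ act as zero. We bound this dimension by refining $\Lambda[V]$.

\medskip\noindent\textit{Choosing blocks:} Let $\nu=2q^2$ and $t=K\ell\lceil1/\eta\rceil$, where $\eta=K^{-O(1)}$ is specified below. For large $C_0$, the set $V$ contains $Kt$ consecutive groups of $K+2\nu$ positions. By averaging, a single $c\in\cC$ has a marker among the central $K$ positions of $t$ of these groups. From now on we use only this $c$.

We obtain \emph{blocks} $B_1<\dots<B_t$ of the form $B_i=G_i^-\cup U_i\cup G_i^+$, where $U_i$ is a marker and the \emph{guards} $G_i^-<U_i<G_i^+$ have $\nu$ elements each. The ring $\Lambda[V]$ is the tensor product of the $\Lambda[B_i]$ and one further factor. We refine that factor to a trivial module.

\medskip\noindent\textit{Refining one block:} We drop the index $i$. Extend the pairing of $U^0$ to $B$ by matching $U^-$ with $U^+$ and $G^-$ with $G^+$. For a pair $v<v'$, the four-dimensional module $\Lambda[\{v,v'\}]$ has a two-dimensional quotient in which $x_{v'}=-x_v$. It refines to this quotient plus a trivial module.

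Hence $\Lambda[B]$ refines to a direct sum of modules $\Lambda[P]$, where $P$ ranges over sets of smaller members of pairs. On $\Lambda[P]$, the partner of $v\in P$ acts as $-x_v$, and the pairs not meeting $P$ act as zero. Every $P$ accounts for the same total dimension.

Let $P_0,P_1,P_2$ be the parts of $P$ in $U^0,U^-,G^-$. At least $1/32$ of the sets $P$ are \emph{good}, meaning that $|P_0|=d$, $|P_1|\ge\mu/2$ and $|P_2|\ge\nu/2$. For good $P$, Lemma~\ref{lem:wilson} gives subspaces $H_1\subseteq\Lambda[P_1]$ and $H_2\subseteq\Lambda[P_2]$, of relative dimension $K^{-O(1)}$, on which $e_{2\alpha+4}(P_1)$ and $e_{q-1}(P_2)$ respectively are injective. Let $b$ be the degree in which $H_2$ lies. Divide $\Lambda[P]$ by the ideal
\[
\mathfrak a=\big(e_1(P_1),\ e_1(P_2),\dots,e_{Q-1}(P_2)\big),
\]
and let $N_P$ be the subquotient of the result in which the $P_2$-degree lies in $[b,b+2J)$.

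We refine each good summand $\Lambda[P]$ to $N_P$ plus a trivial module, and every other summand to a trivial module. Call the result $M_B$. Since $(1+\xi x_v)(1-\xi x_v)=1$ for an indeterminate $\xi$, and by~\eqref{eq:prod}, the following hold on $M_B$ for $a\ge1$:
\begin{gather}
e_a(U^0)=e_a(U)=e_a(B)=0,\label{eq:closed}\\
e_a(U^+)=(-1)^ae_a(U^-),\quad\text{and this is $0$ unless }5\mid a,\label{eq:five}\\
e_a(G^-)=0\quad\text{unless }Q\mid a.\label{eq:Q}
\end{gather}

\medskip\noindent\textit{Separating the blocks:} We now work on the tensor product of the $M_{B_i}$. Let $v\in B_i$ and let $j$ be a tag. By~\eqref{eq:closed}, earlier blocks contribute nothing to $e_j([v-1])$. If $v\in U_i$, then $e_j([v-1])=e_j(G_i^-)$, by~\eqref{eq:Q} and $|U_i|<Q$. If $v$ is in a guard, \eqref{eq:closed} shows that $e_j([v-1])$ is again a form of degree $j$ in the guard variables of $B_i$.

In a summand $N_P$ of $M_{B_i}$, give a vector with degrees $a_0,a_1,a_2$ in $P_0,P_1,P_2$ the weight
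\[
(2i+1)a_0+2i\,a_1-(2iD+d)\cdot\mathbf 1[a_2\ge b+J].
\]
Trivial summands get weight $0$, and weights add across blocks. Since $j\ge J$, the operator $e_j([v-1])$ kills vectors with $a_2\ge b+J$. On all others it lowers the weight by exactly $2iD+d$, or gives zero.

Next consider $x^S$ with $\max S=v$. A variable of $U_i^0$ raises the weight by $2i+1$, and a product of more than $d$ of these is zero. A variable of $U_i^\pm$ raises it by $2i$, and any other variable in $S$ by less. So $x^S$ raises the weight by at most $2iD+d$, with equality exactly when $S\subseteq U_i$ and $|S\cap U_i^0|=d$.

Thus $z_{v,j}$ never raises the weight, and its weight-preserving part comes from these sets $S$ alone. Two such parts from the same block have product zero. By Lemma~\ref{lem:weight}, we may replace $F_{c,w}$ by
\begin{equation}\label{eq:local}
F_w^0=\sum_{i_1<\dots<i_p}\zeta_{i_1,j_1}\cdots\zeta_{i_p,j_p},\qquad
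\zeta_{i,j}=e_j(G_i^-)\sum_{S\subseteq U_i,\ |S\cap U_i^0|=d}c(S)\,x^S.
\end{equation}

\medskip\noindent\textit{Evaluating one block:} Drop $i$ again, and group the sets $S$ in~\eqref{eq:local} by $a=|S\cap U^-|$. If $a\le\alpha$, the middle of $S$ misses $U^-$, so the group's sum has the factor $e_a(U^-)$. If $a\ge\alpha$, it has the factor $e_{2\alpha-a}(U^+)$. By~\eqref{eq:five}, only groups with $5\mid a$ survive. If moreover $a\ne\alpha$, then $|a-\alpha|>d$, so the middle misses $U^0$ and the sum has the factor $e_d(U^0)=0$. On $N_P$ we are left with
\[
\zeta_j=\pm\sigma\tbinom{2\alpha}{\alpha}\,x^{P_0}\,e_{2\alpha}(P_1)\,e_j(P_2),
\]
and the scalar in front is nonzero.

We claim that $\zeta_j$ maps $H=H_1\otimes H_2$ injectively into $N_P$. Suppose $u\in H$ is sent to zero. Since $b+j<b+2J$, this means $x^{P_0}e_{2\alpha}(P_1)e_j(P_2)u\in\mathfrak a$. By~\eqref{eq:prod}, the element $e_4(P_1)e_{Q-1}(P_2)$ annihilates $\mathfrak a$. Multiplying by it and then by $e_{q-j-Q}(P_2)$ causes no carries, and gives
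\[
x^{P_0}\,e_{2\alpha+4}(P_1)\,e_{q-1}(P_2)\,u=0\quad\text{in }\Lambda[P].
\]
By the choice of $H_1$ and $H_2$, we get $u=0$.

Now regard $M_B$ as a module in the variables $\zeta_j$, any two of which have product zero. A \emph{star} for the alphabet $\{j,j'\}$ is a module with basis $u,\zeta_ju,\zeta_{j'}u$ on which the other tags act as zero. The spaces $H$ and $\zeta_jH$ lie in distinct $P_2$-degrees, so their sum is direct. It is a submodule, and for any alphabet it has a quotient consisting of $\dim H$ stars. Hence, for any alphabet we choose, $M_B$ refines to a direct sum of stars and one-dimensional trivial modules. The stars make up at least a fraction $\eta=K^{-O(1)}$ of its dimension.

\medskip\noindent\textit{Obtaining the bound:} Divide the blocks into $K\ell$ batches of size $\lceil1/\eta\rceil$, assign $\ell$ batches to each alphabet, and refine each block accordingly. The tensor product becomes a direct sum of products of stars and trivial modules. Refine further, keeping only the first star of each batch. If we pick a summand with probability proportional to its dimension, the batches have stars independently, each with probability at least $1-(1-\eta)^{1/\eta}\ge1/2$. We use the following claim, which is proved in the appendix.

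\begin{claim}\label{claim:star}
A tensor product of $t'$ stars for one alphabet, taken modulo the $F^0_w$ for all words of length $1,\dots,t'$, has dimension at most $(2\sqrt2)^{t'}$.
\end{claim}

Each alphabet has at most $\ell$ stars, and different alphabets act on different tensor factors. So each star multiplies our bound on the relative dimension of the quotient by $2\sqrt2/3$, and
\[
2^{-k}\dim\big(\Lambda[V]/I\Lambda[V]\big)\le\Big(\frac12+\frac12\cdot\frac{2\sqrt2}3\Big)^{K\ell}\le2^{-K\ell/25}.\qedhere
\]
\end{proof}

\subsection{The extractors}

There are too many OBFSs for a union bound, but they give rise to few distributions $\Phi(X)$.

\begin{lemma}\label{lem:extract}
There is an absolute constant $C_1$ with the following property. Suppose $\cC$ is $K$-rich, $K\ge C_1$, $K\ell\ge C_1\log|\cC|$ and $\ell K^{C_1}\le k\le n$. Let $m=\lfloor K\ell/100\rfloor$. Then $E\circ\Phi$ is a $(k,2^{-m})$-RF for some $E\colon\F^L\to\B^m$, and a table of $E$ can be found in time $2^{O(2^k)}$.
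\end{lemma}
\begin{proof}
It suffices to handle sources with $k_0=\ell K^{C_0}$ free bits, which we number $1,\dots,k_0$ in order. On such a source, $e_j([v-1])$ is a linear combination of functions $e_i([a])$ of the free bits, with $i<2J$ and $0\le a\le k_0$. So each coordinate of $\Phi$ lies in the span of the products of at most $\ell$ such functions and at most $\ell D$ variables. This space does not depend on the source, and its dimension is
\[
\Delta\le\binom{2J(k_0+1)+\ell}{\ell}\binom{k_0+\ell D}{\ell D}\le K^{O(\ell D)}.
\]
Since $D\le\sqrt K$, we have $\log(L\Delta)\le\log|\cC|+O(\ell\sqrt K\log K)\le m$ for large $C_1$. Hence at most $5^{2^m}$ maps $\B^{k_0}\to\F^L$ have all their coordinates in this space.

Consider those maps that take each value with probability at most $2^{-4m}$. By Proposition~\ref{prop:cond}, they include every restriction of $\Phi$. For one such map, one test $T\subseteq\B^m$ and a random $E$, Hoeffding's inequality bounds the chance of an error above $2^{-m}$ by $2\exp(-2\cdot4^m)$. Summed over at most $10^{2^m}$ choices of map and test, this is less than $1/2$.

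To find $E$, fix its $5^L$ values one at a time by the method of conditional expectations, applied to the sum of the exponential moments behind these Hoeffding bounds. This takes time $2^{O(2^m+k_0)}$.
\end{proof}

We can now show that Theorem~\ref{thm:lower} has the right dependence on $n$.

\begin{theorem}\label{thm:stream}
There is a constant $C$ such that, whenever $m\ge\max\{2,\log\log n\}$ and $m^C\le k\le n$, some $(k,2^{-m})$-RF $f\colon\B^n\to\B^m$ is computed by a streaming algorithm with space $O(m\sqrt{\log n})$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:extract} to the list of Lemma~\ref{lem:rich1}, with $\ell=1$ and $K$ a large constant multiple of $m$, and keep $m$ output bits. The output function is $E$, so it remains to compute $\Phi$.

Just before reading $x_v$, the algorithm stores the $O(m\sqrt{\log n})$ partial sums $\sum_{u<v}z_{u,j}$, one for each coloring and tag. It stores the Hamming weight so far modulo $q$, which determines each $e_j([v-1])$ by Lucas' theorem. For each of the $\lceil\sqrt{\log n}\,\rceil$ places $i$, it also stores
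\[
t_i=\sum_{u<v:\ \theta(u,v)=i}x_u\in\F.
\]
Since $\gamma(u,v)$ depends only on $v$ and $\theta(u,v)$, these data and $x_v$ determine every $z_{v,j}$.

To update the counters, let $i^*=\theta(v,v+1)$ and note that $\theta(u,v+1)=\max\{\theta(u,v),i^*\}$. So we replace $t_{i^*}$ by $x_v+\sum_{i\le i^*}t_i$ and reset $t_i$ to $0$ for $i<i^*$.
\end{proof}

The resets are the only steps at which this algorithm forgets anything. Together, Theorems~\ref{thm:lower} and~\ref{thm:stream} show that for $(\log\log n)^{C+1}\le k\le(\log n)^{o(1)}$, the least space in which more than $\frac12\log k+4$ bits can be extracted is $(\log n)^{1/2+o(1)}$. In the same range, forgetless algorithms need space $(\log n)^{1-o(1)}$.

With the second list of colorings we reach much smaller entropy.

\begin{theorem}\label{thm:tower}
There is a constant $C$ such that, whenever $r\ge2$ and $\log^{(r)}n\le k\le n$, there is a $(k,2^{-m})$-RF $f\colon\B^n\to\B^m$ with $m=\lfloor k/r^C\rfloor$. If $k\le\log\log n$, then $f$ is computable in time $n^{O(1)}$.
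\end{theorem}
\begin{proof}
We may assume that $r\le\max\{2,\log^* n\}$ and $k\ge r^C$. Use Lemma~\ref{lem:rich2} with $h=r+1$, so that $\log|\cC|=O(\log^3k)$. Choose a constant $a$ such that $K=r^a$ is at least $\max\{C_1,200\}$ and $\cC$ is $K$-rich. Let $\ell=\lfloor k/K^{C_1}\rfloor$.

If $C\ge2aC_1$, then $\ell\ge\sqrt k/2$. Since $k\ge2^C$, a large enough $C$ also ensures $K\ell\ge C_1\log|\cC|$. Lemma~\ref{lem:extract} then gives at least $2\ell\ge k/r^C$ output bits, of which we keep $m$.

If $k\le\log\log n$, then $E$ can be found in polynomial time and $L\le2^k\le\log n$. To evaluate $\Phi$, observe that $c(S)$ is computed by an automaton that reads $S$ in increasing order. It remembers how many elements it has read, the last two entries of each $\partial^jS$, and the three central entries it needs. This takes $n^{O(1)}(\log n)^{O(h)}=n^{O(1)}$ states. Dynamic programming over these states gives all the $z_{v,j}$, and a second dynamic program over prefixes of $w$ gives each $F_{c,w}$.
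\end{proof}

For fixed $r$ the output length is $\Omega(k)$, and $r=\max\{2,\log^* n\}$ is allowed for every $k$. Moreover, after an adversary adaptively reads $n-k$ bits of a uniform input, the input is an $(n,k)$-OBFS. So Theorem~\ref{thm:tower} with $k=\lceil\log^{(3)}n\rceil$ gives explicit adaptive, and hence static, exposure-resilient functions with output length $\Omega(k)$, as requested in~\cite{RV}.

\section{Future work}

We have located the entropy threshold for superlogarithmic output only up to a polynomial in $\log^* n$. We did not optimize the exponent in Theorem~\ref{thm:tower}, and we could neither prove nor refute the following sharp form.

\begin{question}
Is there a constant $C$ such that $\Omega(k)$ bits can be extracted from $(n,k)$-OBFSs, with constant error, whenever $k\ge C\log^* n$?
\end{question}

Our space bounds match only up to factors polynomial in $k$, and only when $k$ is at least a power of $\log\log n$.

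\begin{question}
Does space $(\log n)^{1/2+o(1)}$ still suffice for superlogarithmic output when $k=\lceil\log^{(3)}n\rceil$?
\end{question}

\appendix
\section{Proof of Claim~\ref{claim:star}}

The argument is an algebraic analogue of Kesten's bound for random walks on trees~\cite{Kesten}. Related quotients by quasi-symmetric polynomials are studied in~\cite{ABB}.

\begin{proof}
Call the two letters $1$ and $2$. The tensor product of $t$ stars is the ring
\[
A_t=\F[\zeta_{i,a}:i\in[t],\ a\in\{1,2\}]/(\zeta_{i,a}\zeta_{i,b}:i\in[t],\ a,b\in\{1,2\}).
\]
Write $P_w$ for $F_w^0$ in $A_t$. It is $1$ for the empty word and $0$ for words longer than $t$. Let $I_{t,p}$ be the ideal generated by the $P_w$ with $|w|\ge p$, and let $f_t(p)=\dim(A_t/I_{t,p})$. We must bound $f_t(1)$. Clearly $f_t(0)=0$, and $f_0(p)=1$ for $p\ge1$.

Let $t,p\ge1$, and write $P'_w$ for the corresponding element of $A_{t-1}$. We have
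\[
A_t=A_{t-1}\oplus A_{t-1}\zeta_{t,1}\oplus A_{t-1}\zeta_{t,2},\qquad
P_{wa}=P'_{wa}+P'_w\zeta_{t,a}=P'_{wa}+P_w\zeta_{t,a}.
\]
For $|w|\ge p$ this gives $P'_{wa}\in I_{t,p}$. So the image of $A_{t-1}$ in $A_t/I_{t,p}$ has dimension at most $f_{t-1}(p+1)$. For $|w|\ge p-1$ and $u\in A_{t-1}$ it gives $uP'_w\zeta_{t,a}\in I_{t,p}+A_{t-1}$. So each of the other two summands adds at most $f_{t-1}(p-1)$ dimensions. Therefore
\[
f_t(p)\le f_{t-1}(p+1)+2f_{t-1}(p-1).
\]
By induction on $t$ we get $f_t(p)\le2^{(p-1)/2}(2\sqrt2)^t$, and the case $p=1$ is the claim.
\end{proof}

\end{document}
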